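\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Angular barriers for the Dirichlet problem]
{On the Dirichlet problem on Cartan--Hadamard manifolds: a short proof by angular barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cavalcante, Espinar and Mar\'in showed that a class of semilinear Dirichlet problems on a Cartan--Hadamard manifold of pinched negative curvature has no nonzero bounded solution when the asymptotic boundary of the domain is null for a suitable Hausdorff measure. We give a short proof of their theorem, including the critical value of the spectral parameter and viscosity solutions. Our barriers are explicit functions of one distance and one angle, and they are controlled by the hinge and Laplacian comparison theorems alone. No convex sets, smoothing or spectral theory are used.
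\end{abstract}

\maketitle

\section{Introduction}\label{intro}

On a negatively curved manifold, the supply of bounded solutions of an elliptic equation is governed by the geometry at infinity. Let $M^n$ be a Cartan--Hadamard manifold, that is, a complete simply connected manifold with sectional curvature $K\le0$, and let $\bar M=M\cup\partial_\infty M$ be its compactification in the cone topology. If $K$ lies between two negative constants, the Dirichlet problem at infinity for harmonic functions is solvable, by Anderson~\cite{Anderson} and Sullivan~\cite{Sullivan}. Anderson's proof rests on a construction of convex sets. Anderson and Schoen~\cite{AS} later replaced these by barriers obtained by averaging an angular function. Estimates for the resulting harmonic measures and Poisson kernel can be found in \cite{KL,BenoistHulin,BDP}.

Now let $\Omega\subset M$ be a domain, and let $\partial_\infty\Omega$ be the set of its accumulation points in $\partial_\infty M$. If this set is small, one expects a bounded solution that vanishes on $\partial\Omega$ to vanish identically. Bonorino and Klaser~\cite{BK} proved this in $\mathbb H^n$ for $\Delta u+\lambda u=0$, with $0\le\lambda\le(n-1)^2/4$, when $\mathcal H^{(n-1)/2}(\partial_\infty\Omega)=0$. They cover $\partial_\infty\Omega$ by small balls and add up one barrier for each ball, a function of the distance to a totally geodesic hyperplane.

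Cavalcante, Espinar and Mar\'in~\cite{CEM} carried the result over to pinched curvature and to semilinear equations. In place of hyperplanes they use Anderson's convex sets, which are built by an infinite induction. The distance to such a set is only known to be $C^{1,1}$, so their proof also needs an almost everywhere Laplacian comparison and a mollification argument. It ends with a first eigenvalue estimate and McKean's inequality. The purpose of this note is to prove the same theorem without any of these steps.

\subsection{Main result}

We write $\overline\Omega$ for the closure of $\Omega$ in $M$; nothing is assumed about the behavior of $u$ at infinity beyond boundedness. The remaining notation is recalled in Section~\ref{prelim}.

\begin{theorem}[{\cite[Theorem~1.1]{CEM}}]\label{thm:main}
Suppose that the Cartan--Hadamard manifold $M^n$, $n\ge2$, satisfies $-\kappa_1\le K\le-\kappa_2<0$, and let
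\[
0\le\lambda\le\frac{(n-1)^2\kappa_2}{4},\qquad
s_\lambda=\frac{n-1}{2}+\sqrt{\frac{(n-1)^2}{4}-\frac{\lambda}{\kappa_2}}.
\]
Assume that $f\in C(\mathbb R)$ satisfies $tf(t)\le\lambda t^2$ for every $t$, and that $\Omega\subset M$ is a domain with $\mathcal H^{s_\lambda}_{d_o}(\partial_\infty\Omega)=0$ for the visual metric $d_o(\xi,\eta)=e^{-\sqrt{\kappa_2}(\xi|\eta)_o}$. If $u\in C^0(\overline\Omega)$ is bounded and solves
\[
\begin{cases}
\Delta u+f(u)=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega
\end{cases}
\]
in the classical or in the viscosity sense, then $u\equiv0$.
\end{theorem}

As observed in \cite{CEM}, the choice $\lambda=\kappa_2=1$ covers the Allen--Cahn equation $\Delta u+u-u^3=0$ for $n\ge3$.

Here is the idea of the proof, for $\kappa_2=1$ and $s=s_\lambda$. Given a visual ball of radius $r$, take the point $q$ at distance $\log(1/(3r))$ from $o$ on the ray to its center. Let $\rho$ be the distance from $q$, and let $\theta$ be the angle at $q$ measured from the direction of $o$. Our barrier is
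\[
v=w^{-s}-w^{-s-1/2},\qquad w=e^{\rho}\cos\theta,
\]
where $w$ is large, and is constant elsewhere. Its value at $o$ is at most $(3r)^s$. We never differentiate it. On a unit ball, freezing $\theta$ at its value at the center changes $w$ by a bounded amount, and hence changes $v$ by $O(w^{-s-1})$. The frozen function is radial, and it is a supersolution for $\Delta+\lambda$ with a margin of order $w^{-s-1/2}$. The margin exceeds the error, and this is enough for the maximum principle.

The covering argument is that of \cite{BK}, and moving the vertex to $q$ is taken from \cite[Corollary~4.2]{CEM}. That angular functions are almost constant on distant unit balls is the observation behind the barriers of \cite{AS}. We also use three familiar devices: testing with smooth functions in place of a given one \cite{Calabi}, adding a squared distance to localize a maximum \cite{CIL}, and dividing by a positive supersolution \cite[Chapter~2]{PW}. The contribution of this note is the barrier above and its treatment by freezing the angle.

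Section~\ref{prelim} collects the standard facts we need. Section~\ref{radial} contains the radial computation and Section~\ref{barriers} the barriers. In Section~\ref{main} we prove an estimate for subsolutions, deduce Theorem~\ref{thm:main}, and recover its extension to surfaces with no lower curvature bound.

\section{Preliminary Results}\label{prelim}

Multiplying the Riemannian metric by $\kappa_2$ replaces $K$, $f$ and $\lambda$ by $K/\kappa_2$, $f/\kappa_2$ and $\lambda/\kappa_2$, and changes neither $d_o$ nor $s_\lambda$. We therefore assume from now on that
\[
-\kappa\le K\le-1,\qquad 0\le\lambda\le\frac{(n-1)^2}{4},\qquad s=s_\lambda.
\]
We write $\rho_q=d(q,\cdot)$, and $B_q(r)$ for the open geodesic ball of radius $r$ about $q$.

\subsection{Comparison theorems}

If $x,y\ne q$ subtend the angle $\alpha$ at $q$, and $a=\rho_q(x)$, $b=\rho_q(y)$, then hinge comparison \cite[Proposition~II.1.7, Theorems~II.1A.6 and~II.4.1]{BH} states that
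\begin{equation}\label{eq:hinge}
\cosh d(x,y)\ge\cosh a\cosh b-\sinh a\sinh b\cos\alpha.
\end{equation}
Laplacian comparison \cite[Chapter~I]{SY} states that, on $M\setminus\{q\}$,
\begin{equation}\label{eq:laplace}
(n-1)\coth\rho_q\le\Delta\rho_q\le(n-1)\sqrt\kappa\coth(\sqrt\kappa\rho_q).
\end{equation}
For every $p\in M$ the function $\rho_p^2$ is smooth. Since $t\coth t\le1+t$, the upper bound in \eqref{eq:laplace} gives
\begin{equation}\label{eq:square}
\Delta\rho_p^2\le L:=2n+2(n-1)\sqrt\kappa\qquad\text{on }\overline B_p(1).
\end{equation}

\subsection{Directions and Hausdorff measure at infinity}

For $x\in\bar M\setminus\{q\}$, let $\nu_q(x)\in T_qM$ be the unit initial velocity of the geodesic from $q$ to $x$. The space $\bar M$ is compact, and each $\nu_q$ is continuous on $\bar M\setminus\{q\}$; see \cite{EO}.

The Gromov product is $(x|y)_o=\frac12\bigl(\rho_o(x)+\rho_o(y)-d(x,y)\bigr)$. For ideal points, $(\xi|\eta)_o$ is the supremum of $\liminf_j(x_j|y_j)_o$ over all sequences $x_j\to\xi$, $y_j\to\eta$ in $M$. By the triangle inequality,
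\begin{equation}\label{eq:base}
|(x|y)_o-(x|y)_q|\le d(o,q).
\end{equation}
Hence the visual metrics $d_o(\xi,\eta)=e^{-(\xi|\eta)_o}$ for different base points are bi-Lipschitz equivalent, and the condition $\mathcal H^s_{d_o}(X)=0$ holds for every $o$ if it holds for one. This condition means that, for each $\varepsilon>0$, the set $X$ can be covered by a sequence of open balls $B_{d_o}(\xi_i,r_i)$ with $\sum_ir_i^s<\varepsilon$.

Inequalities of the following kind are well known; compare \cite[Section~4]{BDP} and \cite[Lemma~2.2]{CEM}.

\begin{lemma}\label{lem:angle}
For $o,q\in M$, $x,y\in M\setminus\{q\}$ and $\xi,\eta\in\partial_\infty M$,
\begin{align}
|\nu_q(x)-\nu_q(y)|&\le3e^{-(x|y)_q},\label{eq:angle}\\
|\nu_q(\xi)-\nu_q(\eta)|&\le3e^{d(o,q)}d_o(\xi,\eta).\label{eq:ideal}
\end{align}
\end{lemma}

\begin{proof}
Put $\sigma=\sin^2(\alpha/2)$ in \eqref{eq:hinge}. Then
\[
e^{d(x,y)}\ge\cosh d(x,y)\ge\sigma\cosh(a+b)+(1-\sigma)\cosh(a-b)\ge\tfrac12\sigma e^{a+b}.
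\]
Thus $|\nu_q(x)-\nu_q(y)|^2=4\sigma\le8e^{-2(x|y)_q}$, which gives \eqref{eq:angle}. By \eqref{eq:base}, the right-hand side of \eqref{eq:angle} is at most $3e^{d(o,q)}e^{-(x|y)_o}$. Letting $x\to\xi$ and $y\to\eta$ along arbitrary sequences gives \eqref{eq:ideal}.
\end{proof}

\subsection{Viscosity solutions}

Only the definition is needed. A continuous function $u$ on $\Omega$ is a \emph{viscosity subsolution} of $\Delta u+f(u)=0$ if $\Delta\varphi(x)+f(u(x))\ge0$ whenever $\varphi$ is $C^2$ near $x\in\Omega$ and $u-\varphi$ has a local maximum at $x$. It is a \emph{viscosity solution} if, in addition, $-u$ is a viscosity subsolution for the nonlinearity $\tilde f(t)=-f(-t)$. Every classical solution has both properties.

\section{Construction of radial super-solutions}\label{radial}

Our profile is
\[
h(t)=t^{-s}-t^{-s-1/2}.
\]
We have $h'(t)=-st^{-s-1}\bigl(1-\frac{2s+1}{2s}t^{-1/2}\bigr)$ and $s\ge\frac{n-1}2\ge\frac12$. Therefore
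\begin{equation}\label{eq:h}
0<h(t)\le t^{-s},\qquad -st^{-s-1}\le h'(t)\le0\qquad\text{for }t\ge4.
\end{equation}

\begin{lemma}\label{lem:radial}
Let $\tau=ce^{\rho_q}$ with $c>0$. At every point of $M\setminus\{q\}$ where $\tau\ge4$,
\[
(\Delta+\lambda)h(\tau)\le-\tfrac14\tau^{-s-1/2}.
\]
\end{lemma}

\begin{proof}
The operator $t^2\partial_t^2+nt\partial_t+\lambda$ multiplies $t^{-a}$ by $P(a)=a^2-(n-1)a+\lambda$. Since $P(s)=0$ and $P(s+\frac12)=s-\frac{n-1}2+\frac14\ge\frac14$, we get
\begin{equation}\label{eq:ode}
t^2h''(t)+nth'(t)+\lambda h(t)\le-\tfrac14t^{-s-1/2}.
\end{equation}
Moreover $|\nabla\tau|=\tau$, and $\Delta\tau=\tau(1+\Delta\rho_q)\ge n\tau$ by \eqref{eq:laplace}. As $h'(\tau)\le0$, it follows that $\Delta h(\tau)\le\tau^2h''(\tau)+n\tau h'(\tau)$. Now apply \eqref{eq:ode}.
\end{proof}

\section{Angular barriers in pinched Cartan--Hadamard manifolds}\label{barriers}

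Fix $A\ge100$, depending only on $n$, $\kappa$ and $\lambda$, so large that
\begin{equation}\label{eq:A}
9s(L+\lambda)(W/4)^{-s-1}<\tfrac14(eW)^{-s-1/2}\qquad\text{for all }W\ge A.
\end{equation}
For distinct points $o,q\in M$, the half-space at $q$ facing away from $o$ is the open subset
\[
H_{o,q}=\{x\in\bar M\setminus\{q\}:\langle\nu_q(x),\nu_q(o)\rangle<0\}
\]
of $\bar M$.

\begin{proposition}\label{prop:barrier}
For distinct $o,q\in M$ there is a positive continuous function $v$ on $M$ such that:
\begin{itemize}
\item[(i)] $v(o)\le e^{-s\,d(o,q)}$;
\item[(ii)] $v=h(A)$ on $H_{o,q}\cap M$;
\item[(iii)] if $v(p)<h(A)$, there is a positive smooth function $\varphi$ on $B=\overline B_p(1)$ with
\[
\varphi(p)=v(p),\qquad \varphi\ge v\ \text{ on }\partial B,\qquad \Delta\varphi+\lambda\varphi<0\ \text{ on }B.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Define
\[
w(x)=e^{\rho_q(x)}\langle\nu_q(x),\nu_q(o)\rangle,\qquad v=h(\max\{w,A\}),
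\]
with $w(q)=0$. Since $w\le e^{\rho_q}$, the function $v$ is constant near $q$, so it is continuous on $M$. Positivity and (i) follow from \eqref{eq:h} and $w(o)=e^{d(o,q)}$. Property (ii) holds because $w<0$ on $H_{o,q}\cap M$.

Suppose that $v(p)<h(A)$, so that $W:=w(p)>A$. Then $\rho_q(p)\ge\log W>1$, and $q\notin B$. We freeze the angle at $p$ by setting
\[
\tau(x)=e^{\rho_q(x)}\langle\nu_q(p),\nu_q(o)\rangle=We^{\rho_q(x)-\rho_q(p)}.
\]
For $x\in B$, the triangle inequality gives $W/e\le\tau(x)\le eW$ and $(x|p)_q\ge\rho_q(x)-1$. Hence, by \eqref{eq:angle},
\[
|w(x)-\tau(x)|\le e^{\rho_q(x)}|\nu_q(x)-\nu_q(p)|\le3e<9.
\]
In particular, both $w$ and $\tau$ are at least $W/e-9\ge W/4>4$ on $B$. By \eqref{eq:h} and the mean value theorem,
\[
v\le h(w)\le h(\tau)+\delta\quad\text{on }B,\qquad\text{where }\delta=9s(W/4)^{-s-1}.
\]
Now take
\[
\varphi=h(\tau)+\delta\rho_p^2.
\]
This function is positive and smooth on $B$, equals $h(W)=v(p)$ at $p$, and is at least $v$ on $\partial B$. Finally, Lemma~\ref{lem:radial}, \eqref{eq:square} and \eqref{eq:A} give
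\[
\Delta\varphi+\lambda\varphi\le-\tfrac14(eW)^{-s-1/2}+(L+\lambda)\delta<0.\qedhere
\]
\end{proof}

\section{Non-existence results via angular barriers}\label{main}

We keep the normalization of Section~\ref{prelim} and write $u^+=\max\{u,0\}$.

\begin{theorem}\label{thm:estimate}
Let $\Omega\subset M$ be a domain, and suppose that $f(t)\le\lambda t$ for $t>0$. Let $u\in C^0(\overline\Omega)$ be a viscosity subsolution of $\Delta u+f(u)=0$ in $\Omega$, with $u\le0$ on $\partial\Omega$ and $S:=\sup u^+<\infty$. If $o\in\Omega$ and $\partial_\infty\Omega$ is covered by a sequence of balls $B_{d_o}(\xi_i,r_i)$ with $0<r_i<1/3$, then
\[
u(o)\le\frac{3^sS}{h(A)}\sum_ir_i^s.
\]
\end{theorem}

\begin{proof}
Let $q_i$ be the point of the ray from $o$ to $\xi_i$ with $e^{-d(o,q_i)}=3r_i$. If $d_o(\xi_i,\eta)<r_i$, then \eqref{eq:ideal} shows that $\nu_{q_i}(\eta)$ is at distance less than $1$ from $\nu_{q_i}(\xi_i)=-\nu_{q_i}(o)$, so $\eta\in H_i:=H_{o,q_i}$. The open sets $H_i$ thus cover the compact set $\partial_\infty\Omega$, and $H_1,\dots,H_m$ suffice for some $m\ge1$. The set
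\[
Q=(\overline\Omega\cup\partial_\infty\Omega)\setminus(H_1\cup\dots\cup H_m)
\]
is closed in $\bar M$ and has no ideal points, so it is a compact subset of $M$.

Let $v_i$ be the function of Proposition~\ref{prop:barrier} for the pair $o,q_i$, and put $V=v_1+\dots+v_m$. Extend $u^+$ by zero to a continuous function on $M$. By (i), $V(o)\le3^s\sum_ir_i^s$, so it is enough to prove that
\begin{equation}\label{eq:claim}
\frac{u^+}{V}\le\frac{S}{h(A)}\qquad\text{on }M.
\end{equation}
This holds outside $Q$, where either $u^+=0$ or, by (ii), $V\ge h(A)$. If it fails somewhere, $u^+/V$ therefore attains its maximum over $M$ at some point $p$, with value $\mu>S/h(A)$. Then $v_i(p)\le V(p)\le S/\mu<h(A)$ for $1\le i\le m$. Adding the functions given by (iii), we obtain a positive smooth function $\Phi$ on $B=\overline B_p(1)$ with
\[
\Phi(p)=V(p),\qquad\Phi\ge V\ \text{ on }\partial B,\qquad\Delta\Phi+\lambda\Phi<0\ \text{ on }B.
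\]

The quotient $u^+/\Phi$ equals $\mu$ at $p$ and is at most $\mu$ on $\partial B$. Its maximum $\mu'\ge\mu>0$ over $B$ is thus attained at an interior point $x$. Since $u^+(x)=\mu'\Phi(x)>0$, the point $x$ lies in $\Omega$, and $u-\mu'\Phi$ has a local maximum there, with value zero. The definition of a subsolution yields
\[
0\le\mu'\Delta\Phi(x)+f(u(x))\le\mu'\bigl(\Delta\Phi(x)+\lambda\Phi(x)\bigr)<0.
\]
This contradiction proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize as in Section~\ref{prelim} and take any $o\in\Omega$ as base point. Since $\mathcal H^s_{d_o}(\partial_\infty\Omega)=0$, there are covers with $\sum_ir_i^s$ arbitrarily small, and then all $r_i<1/3$. Theorem~\ref{thm:estimate} gives $u(o)\le0$. The nonlinearity $\tilde f(t)=-f(-t)$ also satisfies $t\tilde f(t)\le\lambda t^2$, so the same argument applies to $-u$. Hence $u(o)=0$.
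\end{proof}

\begin{remark}[The lower curvature bound]
The bound $K\ge-\kappa$ was used only through \eqref{eq:square}. For $n=2$ it can be dropped, as shown in \cite[Remark~5.3]{CEM} by means of geodesic half-planes. The same observation fits into the proof above.

Let $n=2$ and $K\le-1$. Let $b$ be the signed distance to the complete geodesic through $q$ orthogonal to $\nu_q(o)$, taken positive at $o$. In the global Fermi coordinates of this geodesic the metric is $db^2+J^2dy^2$, where $J_{bb}=-KJ\ge J$, and $J=1$, $J_b=0$ at $b=0$. Thus $J_b\cosh b-J\sinh b$ is nondecreasing in $b$, and $\Delta b=J_b/J\ge\tanh b$ for $b\ge0$.

Take $w=e^b$, $A=100$ and $v=h(\max\{w,A\})$. Then $w(o)=e^{d(o,q)}$ and $w<1$ on $H_{o,q}\cap M$, which gives (i) and (ii) of Proposition~\ref{prop:barrier}. Where $w>4$ we have $|\nabla w|=w$ and $\Delta w\ge w(1+\tanh b)\ge2w-2/w$. Hence \eqref{eq:h}, \eqref{eq:ode} and $s\le1$ give
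\[
(\Delta+\lambda)h(w)\le-\tfrac14w^{-s-1/2}+2sw^{-s-2}<0.
\]
If $w(p)>A$, then $w>4$ on $\overline B_p(1)$, so (iii) holds with $\varphi=h(w)$. The two proofs in this section then apply word for word.
\end{remark}

\end{document}
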